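\documentclass[reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\om}{\omega}
\newcommand{\ga}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\La}{\Lambda}
\newcommand{\cT}{\mathcal T}
\newcommand{\bB}{\mathbf B}
\newcommand{\Tb}{T_{\rm b}}
\newcommand{\HS}{{\rm HS}}
\newcommand{\Lpot}{L^2_{\rm pot}}
\newcommand{\tws}{\overset{2}{\rightharpoonup}}

\title[Fourier's law for a quantum crystal]{Fourier's law far from equilibrium
for a quantum harmonic crystal with self-consistent reservoirs}
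\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Fourier's law for a quantum harmonic crystal whose interior atoms are
coupled to self-consistent heat reservoirs. Neither the temperature differences
at the boundary nor the coupling to the reservoirs is assumed small. The crystal
has any dimension, may be pinned or unpinned, and may have periodic, random or
graded coefficients. We show that the self-consistent temperatures exist and are
unique. As the size grows they converge, together with the rescaled energy
currents, to the solution of a non-linear elliptic equation whose conductivity
is given by a variational formula. We find the order of the conductivity at low
temperature, and we prove that a chain with two different masses remains a
thermal rectifier in the macroscopic limit.
\end{abstract}

\maketitle

\section{Introduction}

The thermal conductivity of an insulating solid depends on its temperature. At
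low temperature this dependence is a quantum effect: the vibrations of high
frequency freeze out and stop carrying heat. Fourier's law then becomes a
non-linear equation. Our aim is to derive this equation from a microscopic
quantum model, with boundary temperatures that are arbitrarily far apart.

A harmonic crystal heated only at its boundary does not in general obey
Fourier's law, because its phonons do not interact \cite{BLR}. Bolsterli, Rich
and Visscher \cite{BRV} proposed to imitate the missing collisions by attaching
a heat reservoir to every atom. The boundary reservoirs have prescribed
temperatures. The interior ones are \emph{self-consistent}: their temperatures
are fixed by the requirement that, on average, they exchange no energy with the
crystal. We study the quantum version of this model, introduced by Visscher and
Rich \cite{VR}, in the formulation of Dhar and Roy \cite{DR}.

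\medskip

Let the crystal fill the region $NU$, where $U\subset\R^d$ is a bounded domain.
We show that, as $N\to\infty$, the temperatures converge to a profile $T$ and
the energy currents, multiplied by $N$, converge to a field $J$, where
\begin{equation}\label{macro}
J=-\kappa(u,T)\nabla T,\qquad \operatorname{div}J=0\ \text{ in }U,\qquad
T=\Tb\ \text{ on }\partial U .
\end{equation}
The conductivity $\kappa$ is finite, positive and strictly increasing in $T$. It
depends on the position $u$ only if the material is graded or composite. For a
statistically homogeneous chain with end temperatures $T_L,T_R\ge0$, the current
$J_N$ satisfies
\begin{equation}\label{chain}
\lim_{N\to\infty}NJ_N=\int_{T_R}^{T_L}\kappa(\theta)\dd\theta ,
\end{equation}
and the profile is strictly concave when $T_L\ne T_R$. As $T\to0$ the
conductivity is of order $T^3$ for pinned crystals, and of order $T^{d/2}$ for
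unpinned crystals with $d\le3$, whatever the disorder.

\medskip

For the \emph{classical} ordered crystal the self-consistency condition is
linear, and Fourier's law was proved by Bonetto, Lebowitz and Lukkarinen
\cite{BLL}; see \cite{BLLO} for classical anharmonic crystals. In the quantum
case the condition is a system of non-linear, non-local equations for the
temperatures. Visscher and Rich \cite{VR} analysed the chain in the limit of
weak coupling to the reservoirs. Dhar and Roy \cite{DR} treated arbitrary
coupling after linearising in $T_L-T_R$. They computed the conductivity of the
ordered chain and found its low temperature exponents $3$ and $1/2$; see also
\cite{Roy,Dhar}. Beyond linear response, finite chains were studied numerically
by Bandyopadhyay and Segal \cite{BS}, and by approximate calculations in
\cite{PLA}. These works found thermal rectification, which is absent from the
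classical model \cite{Se}. For finite systems of \emph{electrons} with
temperature or voltage probes, Jacquet and Pillet \cite{JP} proved existence and
uniqueness of the probe parameters by exploiting monotonicity, as we do in
Section \ref{sec:profile}. To our knowledge, neither \eqref{macro} nor
\eqref{chain} has been proved before for the quantum model, even for the ordered
chain.

Our method comes from the work of Komorowski, Olla and Simon
\cite[Section 8]{KOS} on a forced classical chain with velocity flips. They
resolve the whole covariance matrix in terms of the kinetic temperatures. This
produces a symmetric kernel with positive entries, whose Dirichlet form
dominates that of the lattice Laplacian by an inequality from \cite{KLO,BLL}.
An $H^1$ bound on the temperatures follows, even when the chain has no spectral
gap. In a quantum crystal each frequency has its own mean energy, so no single
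kernel exists, and in an inhomogeneous crystal the Fourier basis is of no use.
We therefore resolve the covariance matrix \emph{at each frequency}, through a
commutator identity that needs no diagonalisation. The result is the exact
relation
\begin{equation}\label{microF}
j=-\int_0^\infty B_\om\nabla\eps_\om(T)\dd\om
\end{equation}
between the bond currents $j$ and the Planck energies $\eps_\om(T_x)$. The
operators $B_\om$ are positive and do not depend on the temperatures. We bound
them from above and below uniformly in the size and in the coefficients, with an
upper bound that is integrable in $\om$ even without pinning. The limit in
\eqref{microF} can then be taken by two-scale convergence
\cite{Ng,Al,ZP,FHS}, much as in the homogenisation of quasi-linear elliptic
equations \cite{AD}.

\medskip

The model and the results are stated in Section \ref{sec:def}. Section
\ref{sec:res} contains the resolution of the covariance matrix. In Section
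\ref{sec:profile} we construct the self-consistent temperatures and bound their
gradient. The conductivity is studied in Section \ref{sec:kappa}, the
macroscopic limit in Section \ref{sec:limit}, and rectification in Section
\ref{sec:rect}. Two appendices supply the facts on two-scale convergence and on
uniqueness for \eqref{macro} that we use.

\section{Definition of the dynamics and results}\label{sec:def}

\subsection{Description of the model}

We use units in which $\hbar=k_B=1$. Let $\La\subset\Z^d$ be finite, and let
$\partial\La$ be the set of sites outside $\La$ that have a neighbour in $\La$.
The crystal occupies $\bar\La=\La\cup\partial\La$. Its Hamiltonian is
\[
\sum_{x\in\bar\La}\frac{p_x^2}{2m_x}+\frac12\,q\cdot\Phi q,\qquad
q\cdot\Phi q=\sum_{\{x,y\}}a_{xy}(q_x-q_y)^2+\sum_{x\in\bar\La}\nu_xq_x^2 .
\]
The first sum in $q\cdot\Phi q$ runs over the bonds of $\Z^d$, and $q_x=0$
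outside $\bar\La$. Atom $x$ is coupled with strength $\ga_x$ to an Ohmic
reservoir at temperature $T_x\ge0$. Throughout the paper, for a fixed
$\delta_*\in(0,1)$,
\begin{equation}\label{bounds}
\delta_*\le m_x,\ \ga_x,\ a_{xy}\le\delta_*^{-1},\qquad 0\le\nu_x\le\delta_*^{-1}.
\end{equation}

Eliminating the reservoirs from the Heisenberg equations gives the quantum
Langevin equations \cite{FKM,FLO,DR}, which we take as the definition of the
dynamics:
\begin{equation}\label{qle}
m_x\ddot q_x+\ga_x\dot q_x+(\Phi q)_x=\eta_x(t),\qquad x\in\bar\La .
\end{equation}
The operator-valued noises are centered and Gaussian. With
$X\circ Y=\frac12(XY+YX)$,
\[
\langle\eta_x(t)\circ\eta_y(s)\rangle=\delta_{x,y}\frac{2\ga_x}{\pi}
\int_0^\infty\Big(\eps_\om(T_x)+\frac\om2\Big)\cos\om(t-s)\dd\om,\qquad
\eps_\om(T):=\frac{\om}{e^{\om/T}-1}.
\]
We set $\eps_\om(0)=0$. The derivative in $T$ is
\begin{equation}\label{heatcap}
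\eps_\om'(T)=h(\om/T),\qquad h(s):=\frac{(s/2)^2}{\sinh^2(s/2)} .
\end{equation}
The function $h$ decreases strictly from $1$ to $0$, and $sh'(s)$ is bounded.

We identify a function on $\bar\La$ with the corresponding diagonal matrix. For
$\om>0$ let
\[
L_\om:=\Phi-\om^2m,\qquad A_\om:=L_\om-i\om\ga,\qquad G_\om:=A_\om^{-1}.
\]
The stationary solution of \eqref{qle} has the covariance
\begin{equation}\label{cov}
\begin{split}
\langle q_x(t)\circ q_y(s)\rangle&=\frac2\pi\operatorname{Re}
\int_0^\infty e^{-i\om(t-s)}S_\om(x,y)\dd\om,\\
S_\om&:=G_\om\,\ga\Big(\eps_\om(T)+\frac\om2\Big)G_\om^* .
\end{split}
\end{equation}
The mean energy current from $x$ to a neighbour $y\in\bar\La$ is
\begin{equation}\label{current}
j(x,y):=a_{xy}\langle q_x\circ\dot q_y\rangle
=-\frac{2a_{xy}}\pi\int_0^\infty\om\operatorname{Im}S_\om(x,y)\dd\om ,
\end{equation}
where the integral converges absolutely. The power supplied by reservoir $x$ is
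$W_x:=\sum_yj(x,y)$. We call $(T_x)_{x\in\bar\La}$ \emph{self-consistent} if
\begin{equation}\label{sc}
W_x=0\qquad\text{for all }x\in\La .
\end{equation}

A \emph{bond field} is an antisymmetric real function $\xi(x,y)$ of neighbouring
sites of $\bar\La$. Examples are $j$ and $\nabla f(x,y):=f_y-f_x$. We write
$(\xi,\xi')=\sum_{\{x,y\}}\xi(x,y)\xi'(x,y)$ and $\|\xi\|^2=(\xi,\xi)$. We also
view $\xi$ as the $\R^d$-valued function $x\mapsto(\xi(x,x+e_i))_{i\le d}$, equal
to zero on absent bonds. Finally, the \emph{transmission kernel} is
\begin{equation}\label{trans}
\cT_\om(x,y):=\frac{2\om^2}{\pi}\ga_x\ga_y|G_\om(x,y)|^2=\cT_\om(y,x).
\end{equation}

\subsection{Formulation of results}

\subsubsection{The self-consistent temperatures}

\begin{theorem}[Existence and uniqueness]\label{thm:exist}
Any non-negative temperatures on $\partial\La$ have exactly one self-consistent
extension to $\bar\La$. It is non-decreasing in the boundary temperatures and
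lies between their minimum and their maximum.
\end{theorem}

The proof is given in Section \ref{sec:profile}.

\subsubsection{The thermal conductivity}

From now on $U\subset\R^d$ is a bounded Lipschitz domain and
$\La=\La_N:=NU\cap\Z^d$.

\begin{assumption}[The medium]\label{ass:medium}
Let $\mathsf K$ be a compact metric space. Let $\mathbb P$ be a probability
measure on $\Xi=\mathsf K^{\Z^d}$ that is invariant and ergodic under the shifts
$(\tau_z\zeta)_x=\zeta_{x+z}$. The coefficients are
\[
(m_x,\ga_x,\nu_x,a_{x,x+e_1},\dots,a_{x,x+e_d})=\mathfrak c(x/N,\zeta_x).
\]
The map $\mathfrak c$ respects \eqref{bounds} and is continuous on
$U_0\times\mathsf K$, for some open set $U_0\subset U$ of full measure.
\end{assumption}

This covers ordered, periodic and random crystals, as well as graded and
composite ones. For $u\in U_0$, let $\cT^u_\om$ be the kernel \eqref{trans} of
the infinite crystal with coefficients $\mathfrak c(u,\zeta_x)$, $x\in\Z^d$. For
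$T>0$ and $p\in\R^d$ we define
\begin{equation}\label{kappa}
p\cdot\kappa(u,T)p:=\inf_{\phi\in L^\infty(\Xi)}\frac12\int_0^\infty\eps'_\om(T)\,
\E\sum_{z\in\Z^d}\cT^u_\om(0,z)\big(p\cdot z+\phi(\tau_z\zeta)-\phi(\zeta)\big)^2\dd\om .
\end{equation}
We also set $\kappa(u,0)=0$. The notation $X\asymp Y$ means $cY\le X\le CY$ with
positive constants $c,C$.

\begin{theorem}[Conductivity]\label{thm:kappa}
Formula \eqref{kappa} defines a symmetric matrix, continuous on
$U_0\times(0,\infty)$, with the following properties.
\begin{enumerate}
\item[(i)] It is strictly increasing in $T$, locally Lipschitz in $T>0$
uniformly in $u$, and
\[
c\min(1,T^3)\le\kappa(u,T)\le C\min(1,T^{1/2}).
\]
\item[(ii)] Let $T\le1$. If the pinning $\nu$ is bounded away from zero, then
$\kappa\asymp T^3$. If $\nu\equiv0$ and $d\le3$, then $\kappa\asymp T^{d/2}$.
\item[(iii)] For constant coefficients $m,\ga,\nu,a$ the matrix is scalar. With
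$\Omega(k)=\nu+4a\sum_i\sin^2(k_i/2)$,
\begin{equation}\label{explicit}
\kappa(T)=\frac{\ga^2}{\pi}\int_0^\infty\!\!\int_{[-\pi,\pi]^d}
\frac{\eps_\om'(T)\,\om^2\,4a^2\sin^2k_1}{[(\Omega(k)-m\om^2)^2+\ga^2\om^2]^2}
\,\frac{\mathrm dk}{(2\pi)^d}\dd\om .
\end{equation}
\end{enumerate}
\end{theorem}

Theorem \ref{thm:kappa} is proved in Section \ref{sec:kappa}.

\begin{remark}
Replacing $\eps'_\om$ by its classical value $1$ in \eqref{explicit} gives
$\kappa=a/(2\ga)$ for the unpinned chain, in agreement with \cite{BLL}.
\end{remark}

\subsubsection{The macroscopic limit}

\begin{assumption}[Boundary temperature]\label{ass:bd}
The function $\Tb:\R^d\to[0,\infty)$ is bounded and Lipschitz, and at least one
of the following holds:
\begin{enumerate}
\item[(a)] $\inf\Tb>0$;
\item[(b)] $\kappa$ is scalar and does not depend on $u$.
\end{enumerate}
\end{assumption}

Condition (b) holds for every statistically homogeneous chain. For $d\ge2$ it
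holds, for instance, when the coefficients are independent and each of the
families $m,\ga,\nu,a$ is identically distributed, since \eqref{kappa} then has
the symmetries of the lattice. Under (b), part of the boundary may be at
absolute zero, where \eqref{macro} degenerates. The next definition allows for
this.

\begin{definition}\label{def:weak}
A function $T:U\to[\inf\Tb,\sup\Tb]$ is a weak solution of \eqref{macro} if
$\eps_1(T)-\eps_1(\Tb)\in H_0^1(U)$ and the field $J=-\kappa(u,T)\nabla T$ belongs
to $L^2(U;\R^d)$ and is divergence free. Here
$\nabla T:=\nabla\eps_1(T)/\eps_1'(T)$ where $T>0$, and $\nabla T:=0$ elsewhere.
\end{definition}

Under (a) this is the usual notion of an $H^1$ solution. Let $T^N$ be the
self-consistent temperatures with $T^N_x=\Tb(x/N)$ on $\partial\La_N$, extended
by the same formula outside $\bar\La_N$. Let $j^N$ and $S^N_\om$ be the
corresponding currents and covariances. We identify a lattice function $f$ with
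$u\mapsto f_{\lfloor Nu\rfloor}$.

\begin{theorem}[Fourier's law]\label{thm:main}
Under Assumptions \ref{ass:medium} and \ref{ass:bd}, problem \eqref{macro} has a
unique weak solution $T$. For $\mathbb P$-almost every $\zeta$, as $N\to\infty$:
\begin{enumerate}
\item[(i)] $T^N\to T$ in $L^r(U)$ for every $r<\infty$, and uniformly if $d=1$;
\item[(ii)] $Nj^N\to-\kappa(u,T)\nabla T$ weakly in $L^2(U;\R^d)$;
\item[(iii)] local equilibrium holds: for all $\om>0$ and $z\in\Z^d$,
\[
\int_U\big|S^N_\om-S^{N,T(u)}_\om\big|
\big(\lfloor Nu\rfloor,\lfloor Nu\rfloor+z\big)\dd u\longrightarrow0 .
\]
Here $S^{N,\theta}_\om$ is the matrix in \eqref{cov} with all reservoirs at
temperature $\theta$, and entries outside $\bar\La_N$ are read as zero.
\end{enumerate}
Under (b), the function $K(T)$ is harmonic with boundary values $K(\Tb)$, where
$K(\theta):=\int_0^\theta\kappa$.
\end{theorem}

The proof is in Section \ref{sec:limit}. For $U=(0,1)$ the current has the same
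value $J_N$ on all bonds, by \eqref{sc}. Theorems \ref{thm:kappa} and
\ref{thm:main} then give the following.

\begin{corollary}
For a chain with $\mathfrak c$ independent of $u$ and any $T_L,T_R\ge0$, the
limit \eqref{chain} holds almost surely and
\[
K(T(u))=(1-u)K(T_L)+uK(T_R).
\]
The profile is strictly concave if $T_L\neq T_R$. If $T_L>T_R=0$, then
$T(u)\asymp(1-u)^{1/4}$ when $\nu$ is bounded away from zero, and
$T(u)\asymp(1-u)^{2/3}$ when $\nu\equiv0$.
\end{corollary}

\subsubsection{Thermal rectification}

Consider a chain with constant $\ga,a$ and constant $\nu>0$. The masses are
$m_1$ in the left half and $m_2<m_1$ in the right half. For $T_h>T_c>0$, let
$J_+$ be the limit of $N|J_N|$ when $(T_L,T_R)=(T_h,T_c)$, and let $J_-$ be the
limit when the two temperatures are exchanged. Both limits exist by Theorem
\ref{thm:main}.

\begin{theorem}[Rectification]\label{thm:rect}
There is $\theta_0>0$ such that $J_+>J_->0$ whenever $0<T_c<T_h\le\theta_0$.
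\end{theorem}

Thus a cold macroscopic chain conducts better when its heavy end is the hot one.
The proof is in Section \ref{sec:rect}.

\section{Resolution of the covariance matrix}\label{sec:res}

In this section the coefficients are arbitrary, subject to \eqref{bounds}, and
$\bar\La=\Z^d$ is allowed. Constants $c,C>0$ depend only on $d$ and $\delta_*$,
unless stated otherwise. We often drop the index $\om$.

\subsection{Resolution}

The imaginary part of $A$ is $-\om\ga$. Hence $A$ is invertible and
\begin{equation}\label{Gnorm}
\|G\|\le C/\om .
\end{equation}
Since $A^T=A$, we have $G^T=G$ and $\bar G=G^*$. Define
\begin{equation}\label{R}
R:=G\ga G^*=P^{-1},\qquad P:=A^*\ga^{-1}A=L\ga^{-1}L+\om^2\ga .
\end{equation}
The matrix $P$ is real and symmetric, so $R$ is too. In particular
$R=\bar R=G^*\ga G$.

To a bond field $\xi$ we associate the antisymmetric matrix
$\hat\xi(x,y)=a_{xy}\xi(x,y)$, whose other entries are zero. As
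$\Phi(x,y)=-a_{xy}$ for neighbours,
\begin{equation}\label{comm}
\widehat{\nabla f}=[f,\Phi]=[f,L]=[f,A].
\end{equation}
We define an operator $B_\om$ on square summable bond fields by
\begin{equation}\label{B}
(B_\om\xi)(x,y):=\frac{2\om^2}{\pi}\,a_{xy}\,(R\hat\xi R)(x,y).
\end{equation}

\begin{lemma}[Resolution at fixed frequency]\label{lem:res}
The operator $B_\om$ is symmetric, and
\begin{align}
(\xi,B_\om\xi)&=\frac{\om^2}\pi\big\|\ga^{1/2}G\hat\xi G\ga^{1/2}\big\|^2_{\HS},
\label{HS}\\
(\nabla f,B_\om\nabla g)&=\frac12\sum_{x,y}\cT_\om(x,y)(f_x-f_y)(g_x-g_y)
\label{Dir}
\end{align}
for finitely supported $f,g$. In a finite crystal,
$\operatorname{Im}S_\om=\om R[\eps_\om(T),\Phi]R$, and \eqref{microF} holds.
\end{lemma}

\begin{proof}
The matrices $\hat\xi'$ and $R\hat\xi R$ are antisymmetric, so
\[
(\xi',B_\om\xi)=\frac{\om^2}\pi\operatorname{Tr}\big(\hat\xi'^{\,T}R\hat\xi R\big).
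\]
This is symmetric in $\xi,\xi'$. Writing the first $R$ as $G^*\ga G$ and the
second as $G\ga G^*$ gives \eqref{HS}. By \eqref{comm},
$G\widehat{\nabla f}G=Gf-fG$, which has entries $G(x,y)(f_y-f_x)$. This proves
\eqref{Dir} for $f=g$, and polarisation gives the general case.

Let $w=\eps_\om(T)+\om/2$. From \eqref{R} we get $G\ga=RA^*$ and $\ga G^*=AR$.
Therefore
\[
S_\om=RA^*w\ga^{-1}AR
=R\big(Lw\ga^{-1}L+\om^2w\ga\big)R+i\om R[w,L]R .
\]
The first term is real. The constant $\om/2$ drops out of the commutator in the
second. Now \eqref{microF} follows from \eqref{current}, \eqref{comm} and
\eqref{B}.
\end{proof}

\subsection{Comparison with the lattice Dirichlet form}

For $\om\le1$ we compare $G$ with the real resolvent $H:=(\Phi+\om)^{-1}$.

\begin{lemma}[Two-sided bound]\label{lem:bounds}
Let $\beta(\om):=\min(\om^{-1/2},\om^{-6})$. Then
\begin{equation}\label{twosided}
c\,\om^2(1+\om)^{-8}\le B_\om\le C\beta(\om),\qquad\om>0 .
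\end{equation}
Moreover, for $\om\le1$,
\begin{equation}\label{low}
(\xi,B_\om\xi)\asymp\om^2\|H\hat\xi H\|_{\HS}^2,\qquad
B_\om\le C\om\sup_x\|H\delta_x\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
We have $\|\hat\xi\|_{\HS}\asymp\|\xi\|$ and $\|A\|\le C(1+\om)^2$. Since
$\hat\xi=A(G\hat\xi G)A$, the lower bound follows from \eqref{HS}.

For $\om\ge1$ we have $\|G\|\le C\om^{-2}$. Indeed, this follows from
\eqref{Gnorm} for bounded $\om$, and the term $\om^2m$ dominates $A$ for large
$\om$. Hence $B_\om\le C\om^{-6}$ for $\om\ge1$.

Let $\om\le1$. Then $\|A-H^{-1}\|\le C\om$, while $\|G\|,\|H\|\le C/\om$. So
$AH$, $HA$, $H^{-1}G$ and $GH^{-1}$ have norm at most $C$. With \eqref{HS}, this
gives the first part of \eqref{low}.

Let $(\nabla_if)_x=f_{x+e_i}-f_x$, with $f$ extended by zero. Let $\xi_i$ be the
diagonal matrix with entries $\hat\xi(x,x+e_i)$. Then
$\hat\xi=\sum_i(Y_i-Y_i^T)$ with $Y_i=\xi_i\nabla_i$. Consequently
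\begin{equation}\label{split}
\|H\hat\xi H\|_{\HS}\le2\sum_i\|H\xi_i\|_{\HS}\|\nabla_iH\|
\le C\|\xi\|\,\sup_x\|H\delta_x\|\,\max_i\|\nabla_iH\| .
\end{equation}
For $f=Hg$ we have
\begin{equation}\label{energyH}
\delta_*\sum_i\|\nabla_if\|^2+\om\|f\|^2\le f\cdot g\le\om^{-1}\|g\|^2 .
\end{equation}
Thus $\|\nabla_iH\|^2\le C/\om$, and \eqref{split} gives the second part of
\eqref{low}.

Finally take $g=\delta_x$, so that $f\cdot g=f_x$. Summing the increments of
$f^2$ along a lattice line and using \eqref{energyH}, we get
\[
f_x^2\le2\|f\|\,\|\nabla_1f\|\le C\om^{-1/2}f_x .
\]
Hence $\|H\delta_x\|^2\le f_x/\om\le C\om^{-3/2}$, and so
$B_\om\le C\om^{-1/2}$.
\end{proof}

The function $\beta$ is integrable on $(0,\infty)$. This is what allows us to
treat unpinned crystals.

\subsection{Locality}\label{sec:local}

Fix $\om>0$; in this subsection the constants also depend on $\om$. The matrix
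$P$ has range $2$, and $\delta_*\om^2\le P\le\lambda$ for some constant
$\lambda$. So the series
\begin{equation}\label{neumann}
R=\lambda^{-1}\sum_{n\ge0}(1-P/\lambda)^n
\end{equation}
converges geometrically in norm, uniformly in the crystal. Its $n$-th term has
range $2n$. Row $x$ of that term is a continuous function of the coefficients
within distance $2n+2$ of $x$. As in \cite{DMS}, it follows that
$|R(x,y)|\le Ce^{-c|x-y|}$. The same bound holds for $G=RA^*\ga^{-1}$ and, by the
same argument, for $H$.

By \eqref{B}, the entry of $B_\om$ between the bonds $(x,y)$ and $(x',y')$ is
\[
\frac{2\om^2}\pi a_{xy}a_{x'y'}\big[R(x,x')R(y,y')-R(x,y')R(y,x')\big].
\]
In the crystal $\bar\La_N$ we may therefore write
\begin{equation}\label{kernel}
(B^N_\om\xi)_x=\sum_zb^N_\om(x,z)\,\xi_{x+z},\qquad|b^N_\om(x,z)|\le Ce^{-c|z|},
\end{equation}
with $d\times d$ matrices $b_\om^N(x,z)$. Let $b_\om(u,\zeta,z)$ be the
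corresponding matrix at $x=0$ for the infinite crystal with coefficients
$\mathfrak c(u,\zeta_\cdot)$. It obeys the same bound. Truncating
\eqref{neumann} shows that it is continuous on $U_0\times\Xi$ and that, for each
$z$,
\begin{equation}\label{freeze}
b^N_\om(x,z)-b_\om(x/N,\tau_x\zeta,z)\longrightarrow0
\end{equation}
uniformly for $x/N$ in compact subsets of $U_0$.

\section{Self-consistent temperatures: Proof of Theorem \ref{thm:exist}}
\label{sec:profile}

\subsection{Existence and uniqueness}

Summation by parts and \eqref{microF} give, for any function $f$ on $\bar\La$,
\begin{equation}\label{weakmicro}
\sum_xf_xW_x=-(\nabla f,j)=\int_0^\infty\big(\nabla f,B_\om\nabla\eps_\om(T)\big)\dd\om .
\end{equation}
Taking $f=\delta_x$ and using \eqref{Dir}, we recover the Landauer formula of
\cite{DR}:
\begin{equation}\label{landauer}
W_x=\int_0^\infty\sum_{y\ne x}\cT_\om(x,y)\big(\eps_\om(T_x)-\eps_\om(T_y)\big)\dd\om .
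\end{equation}
Moreover
$\sum_{y\neq x}\cT_\om(x,y)=(\nabla\delta_x,B_\om\nabla\delta_x)\le C\beta(\om)$.

Thus $W_x$ is continuous, non-increasing in $T_y$ for $y\ne x$, and Lipschitz in
$T_x$ with constant $C$. It vanishes on constant profiles. For small $s>0$, the
function $T_x-sW_x$ is therefore non-decreasing in all the temperatures. Let
$\theta_-$ and $\theta_+$ be the extreme boundary temperatures. The map
$(T_x)_{x\in\La}\mapsto(T_x-sW_x)_{x\in\La}$ sends $[\theta_-,\theta_+]^\La$ into
itself. By Brouwer's theorem it has a fixed point, which is self-consistent.

Now let $T,T'$ be self-consistent, with $T\le T'$ on $\partial\La$. Suppose that
$\Sigma=\{x:T_x>T'_x\}\subset\La$ is not empty, and put
$w_x=\eps_\om(T_x)-\eps_\om(T'_x)$. Summing \eqref{landauer} over $\Sigma$ for
both profiles and subtracting, we obtain
\[
0=\int_0^\infty\sum_{x\in\Sigma,\ y\notin\Sigma}\cT_\om(x,y)(w_x-w_y)\dd\om .
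\]
Here $w_x>0\ge w_y$. Also, by \eqref{Dir} and \eqref{twosided},
\[
\sum_{x\in\Sigma,\ y\notin\Sigma}\cT_\om(x,y)=(\nabla1_\Sigma,B_\om\nabla1_\Sigma)>0 .
\]
This is a contradiction. Hence $T\le T'$, which gives monotonicity and
uniqueness. \qed

\subsection{The gradient estimate}

\begin{proposition}\label{prop:energy}
Let $T$ be self-consistent, and let $g$ be any function on $\bar\La$ with $g=T$
on $\partial\La$. For every $\om>0$ and every Borel set $I\subset(0,\infty)$,
\begin{align}
\|\nabla\eps_\om(T)\|&\le C(\om)\|\nabla g\|,\label{H1}\\
\int_I\|B_\om\nabla\eps_\om(T)\|\dd\om&\le
C\Big(\int_I\beta(\om)\dd\om\Big)^{1/2}\|\nabla g\| .\label{UI}
\end{align}
In particular $\|j\|\le C\|\nabla g\|$.
\end{proposition}

\begin{proof}
Write $\xi_\om=\nabla\eps_\om(T)$ and
$\mathcal E=\int_0^\infty(\xi_\om,B_\om\xi_\om)\dd\om$. Since
$0\le\eps'_\om\le1$,
\[
\big(\eps_\om(T_x)-\eps_\om(T_y)\big)^2\le
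(T_x-T_y)\big(\eps_\om(T_x)-\eps_\om(T_y)\big).
\]
The kernel in \eqref{Dir} is non-negative, so
$(\xi_\om,B_\om\xi_\om)\le(\nabla T,B_\om\xi_\om)$. For $f=T-g$ the left side of
\eqref{weakmicro} vanishes. By the Cauchy--Schwarz inequality and
\eqref{twosided},
\[
\mathcal E\le\int_0^\infty(\nabla T,B_\om\xi_\om)\dd\om
=\int_0^\infty(\nabla g,B_\om\xi_\om)\dd\om\le C\|\nabla g\|\,\mathcal E^{1/2}.
\]
Thus $\mathcal E\le C\|\nabla g\|^2$. Estimate \eqref{UI} follows because
$\|B_\om\xi_\om\|^2\le C\beta(\om)(\xi_\om,B_\om\xi_\om)$.

By \eqref{heatcap}, $\eps'_\om$ decreases with $\om$, and hence so does
$\|\xi_\om\|$. The lower bound in \eqref{twosided} then gives
\[
\|\xi_\om\|^2\le\frac2\om\int_{\om/2}^\om\|\xi_{\om'}\|^2\dd\om'\le C(\om)\,\mathcal E,
\]
which is \eqref{H1}.
\end{proof}

\section{The conductivity: Proof of Theorem \ref{thm:kappa}}\label{sec:kappa}

\subsection{The cell problem}

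Let $\mathcal H=L^2(\Xi;\R^d)$, with scalar product $(\cdot,\cdot)_{\mathcal H}$.
Put $D_i\phi=\phi\circ\tau_{e_i}-\phi$, and let $\Lpot$ be the closure in
$\mathcal H$ of $\{D\phi:\phi\in L^\infty(\Xi)\}$. Its elements have mean zero.
For $u\in U_0$ define
\[
(\bB_\om(u)v)(\zeta):=\sum_zb_\om(u,\zeta,z)\,v(\tau_z\zeta),\qquad v\in\mathcal H .
\]
By Section \ref{sec:local} this is a bounded operator, norm continuous in
$(u,\om)$.

Call a random matrix $X$ on $\Z^d$ \emph{covariant} if
$X(x+z,y+z;\zeta)=X(x,y;\tau_z\zeta)$. For such matrices put
\[
\operatorname{tr}X=\E X(0,0),\qquad\|X\|_2^2=\E\sum_y|X(0,y)|^2 .
\]
On covariant matrices with uniformly exponentially decaying entries,
stationarity shows that $\operatorname{tr}$ is cyclic and that
$\|X^T\|_2=\|X\|_2$. Also $\|XY\|_2$ and $\|YX\|_2$ are at most
$\|X\|_2\sup_\zeta\|Y\|$. If $X$ is diagonal, stationarity gives
$\|HX\|_2^2=\E\big[X(0,0)^2\|H\delta_0\|^2\big]$.

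A bounded $v\in\mathcal H$ defines the bond field $x\mapsto v(\tau_x\zeta)$, and
hence a covariant matrix $\hat v$. We have
\[
(v',\bB_\om v)_{\mathcal H}=\frac{\om^2}\pi\operatorname{tr}\big(\hat v'^{\,T}R\hat vR\big).
\]
The properties just listed are the only properties of the trace and of the
Hilbert--Schmidt norm used in Lemmas \ref{lem:res} and \ref{lem:bounds}. So
$\bB_\om$ is symmetric, and \eqref{HS}, \eqref{twosided} and \eqref{low} hold for
it, with $\|\cdot\|_2$ in place of $\|\cdot\|_{\HS}$. The operator inequalities
extend from bounded $v$ to $\mathcal H$ by density.

If $v=p+D\phi$, then $\hat v=[f,\Phi]$ with $f_x=p\cdot x+\phi(\tau_x\zeta)$.
Since $f$ grows at most linearly, and $G$ and $H$ decay exponentially,
\begin{equation}\label{GH}
(G\hat vG)(0,z)=G(0,z)(f_z-f_0),\qquad(H\hat vH)(0,z)=H(0,z)(f_z-f_0).
\end{equation}
By \eqref{HS} and \eqref{GH}, definition \eqref{kappa} becomes
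\begin{equation}\label{cell}
\begin{split}
p\cdot\kappa(u,T)p&=\inf_{\psi\in\Lpot}\big(p+\psi,\bB(u,T)(p+\psi)\big)_{\mathcal H},\\
\bB(u,T)&:=\int_0^\infty\eps_\om'(T)\,\bB_\om(u)\dd\om .
\end{split}
\end{equation}
For every $s>-1$ we have $\int_0^\infty h(\om/T)\om^s\dd\om=C_sT^{s+1}$. So
\eqref{twosided} gives
\begin{equation}\label{Bbounds}
c\min(1,T^3)\le\bB(u,T)\le C\min(1,T^{1/2}).
\end{equation}
Hence the infimum in \eqref{cell} is attained at a unique $\psi_p$, which is
linear in $p$. It is characterised by $\bB(u,T)(p+\psi_p)\perp\Lpot$. Thus
$\kappa$ is a symmetric matrix, and for $\psi\in\Lpot$
\begin{equation}\label{flux}
\bB(u,T)(p+\psi)\perp\Lpot\quad\Longrightarrow\quad
\E\big[\bB(u,T)(p+\psi)\big]=\kappa(u,T)p .
\end{equation}

\subsection{Proof of (i) and (iii)}

Since $\|p+\psi\|_{\mathcal H}\ge|p|$, the bounds \eqref{Bbounds} pass to
$\kappa$. If $T'>T$, then $\eps'_\om(T')>\eps'_\om(T)$ for all $\om$. So
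$\bB(u,T')-\bB(u,T)$ is bounded below by a positive constant, and $\kappa$ is
strictly increasing.

The derivative of $\eps'_\om(T)$ in $T$ is at most $C/T$, uniformly in $\om$. For
$T,T'$ in a compact subset of $(0,\infty)$ we therefore have
\[
\bB(u,T')\le(1+C|T-T'|)\,\bB(u,T).
\]
The same inequality follows for $\kappa$, which proves the Lipschitz property.
Continuity in $u$ follows in the same way from the norm continuity of
$\bB(\cdot,T)$, which holds by dominated convergence.

For constant coefficients, Jensen's inequality shows that $\phi=0$ is optimal in
\eqref{kappa}. The matrix $G_\om$ is then the Fourier multiplier
$(\Omega(k)-m\om^2-i\ga\om)^{-1}$, and Plancherel's identity gives
\eqref{explicit}.

\subsection{Proof of (ii)}

For $T\le1$, the frequencies $\om\ge1$ contribute $O(e^{-1/(2T)})$ to
$\bB(u,T)$. It remains to consider $\om\le1$.

If $\nu$ is bounded away from zero, then $\|H\|\le C$. By \eqref{low},
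$\bB_\om\le C\om^2$. Hence $\kappa\le CT^3$, and the lower bound is contained in
(i).

Let $\nu\equiv0$. We use the heat kernel bounds for uniformly elliptic
conductances on $\Z^d$ \cite{De}:
\[
e^{-t\Phi}(x,x)\le Ct^{-d/2}\quad(t>0),\qquad
e^{-t\Phi}(x,y)\ge ct^{-d/2}\quad\big(t\ge\max(1,|x-y|^2)\big).
\]
For $d\le3$ the first one gives
\[
\|H\delta_x\|^2=\int_0^\infty te^{-\om t}e^{-t\Phi}(x,x)\dd t\le C\om^{d/2-2}.
\]
By \eqref{low}, $\bB_\om\le C\om^{d/2-1}$, and so $\kappa\le CT^{d/2}$.

Integrating the second bound over $t\in[1/\om,2/\om]$ gives
$H(0,z)\ge c\,\om^{d/2-1}$ for $|z|\le\om^{-1/2}$. Let $v=p+D\phi$. Since
$\E(f_z-f_0)=p\cdot z$, it follows from \eqref{low}, \eqref{GH} and Jensen's
inequality that
\[
(v,\bB_\om v)_{\mathcal H}\ge c\,\om^2\,\om^{d-2}\sum_{|z|\le\om^{-1/2}}(p\cdot z)^2
\ge c\,\om^{d/2-1}|p|^2 .
\]
Integrating against $\eps'_\om(T)$ over $\om\le T$ gives $\kappa\ge cT^{d/2}$.
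\qed

\section{The macroscopic equation: Proof of Theorem \ref{thm:main}}\label{sec:limit}

Fix $\zeta$ in the set of full measure described in Appendix \ref{app:two},
where the two-scale convergence $\tws$ is also defined. We show that every
subsequence has a further subsequence along which (i) and (ii) hold for some
weak solution $T$. Since weak solutions are unique by Proposition
\ref{prop:unique}, this proves existence and the convergence of the whole
sequence.

\subsection{Compactness}

Write $\|v\|_N^2=N^{-d}\sum_{x\in\bar\La_N}|v_x|^2$ and
$\xi^N_\om=N\nabla\eps_\om(T^N)$. Apply Proposition \ref{prop:energy} with
$g_x=\Tb(x/N)$, for which $\|\nabla g\|^2\le CN^{d-2}$. With constants that now
depend also on $U$ and $\Tb$, we obtain
\begin{equation}\label{scaled}
\|\xi_\om^N\|_N\le C(\om),\qquad
\int_I\|B_\om^N\xi^N_\om\|_N\dd\om\le C\Big(\int_I\beta\Big)^{1/2},\qquad
\|Nj^N\|_N\le C .
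\end{equation}

The functions $\eps_1(T^N)-\eps_1(g)$ are bounded and vanish outside $\La_N$.
Their rescaled discrete gradients are bounded in $L^2(\R^d)$. By the
Riesz--Kolmogorov criterion a subsequence converges in $L^2(\R^d)$, and uniformly
if $d=1$. The limit belongs to $H^1(\R^d)$ and vanishes outside $U$. As $U$ is
Lipschitz, it belongs to $H_0^1(U)$.

Now $\eps_1$ is a homeomorphism of $[0,\infty)$, and
$\inf\Tb\le T^N\le\sup\Tb$ by Theorem \ref{thm:exist}. Hence $T^N$ converges in
the sense of (i) to a function $T$ with $\eps_1(T)-\eps_1(\Tb)\in H^1_0(U)$.

By \eqref{scaled} and Lemma \ref{lem:two}(a), we may also assume that
$Nj^N\tws\mathbf j$, and that $\xi^N_{1/n}$ has a two-scale limit for every
integer $n\ge1$.

\subsection{The limit of the gradients}

Let $\om'<\om$. By \eqref{heatcap}, the ratio $\rho=\eps'_\om/\eps'_{\om'}$
extends to a continuous function from $[0,\infty)$ to $[0,1]$, with $\rho(0)=0$.
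By Cauchy's mean value theorem, on each bond
\[
\xi^N_\om(x,y)=\rho(\theta^N_{xy})\,\xi^N_{\om'}(x,y)
\]
for some $\theta^N_{xy}$ between $T^N_x$ and $T^N_y$. The factors
$\rho(\theta^N_{x,x+e_i})$ converge in measure to $\rho(T)$.

We apply Lemma \ref{lem:two}(c), first with $\om'=1/n$. It shows that
$\xi_\om^N$ has a two-scale limit $V_\om$ for every $\om>0$. Applied again, it
shows that $V_\om=\rho(T)V_{\om'}$ whenever $\om'<\om$. In particular every
$V_\om$ vanishes on $\{T=0\}$, and
\begin{equation}\label{V}
V_\om=\eps'_\om(T)V,\qquad V:=1_{\{T>0\}}V_1/\eps_1'(T).
\end{equation}
By Lemma \ref{lem:two}(d), $V_1(u,\cdot)-\nabla\eps_1(T)(u)\in\Lpot$. Thus, for
almost every $u$,
\begin{equation}\label{Vpot}
V(u,\cdot)=\nabla T(u)+\psi(u,\cdot),\qquad\psi(u,\cdot)\in\Lpot .
\end{equation}

\subsection{The limit of the currents}

Fix $\om$. By \eqref{freeze} and Lemma \ref{lem:two}(b),(c), each term of the sum
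\eqref{kernel} for $B^N_\om\xi^N_\om$ has a two-scale limit. The tails of the sum
are small in $\|\cdot\|_N$, uniformly in $N$. With \eqref{V}, this gives
\begin{equation}\label{perfreq}
B^N_\om\xi^N_\om\tws\eps_\om'(T(u))\,\bB_\om(u)V(u,\cdot).
\end{equation}

By the second bound in \eqref{scaled}, the functions
$\om\mapsto\|B^N_\om\xi^N_\om\|_N$ are uniformly integrable and tight on
$(0,\infty)$. By Fatou's lemma, the $L^2(U\times\Xi)$ norm of the right side of
\eqref{perfreq} is integrable in $\om$. After pairing with a test function, we
may therefore integrate \eqref{perfreq} over $\om$, by Vitali's theorem. In view
of \eqref{microF} and \eqref{Vpot},
\[
\mathbf j(u,\cdot)=-\bB(u,T(u))\big(\nabla T(u)+\psi(u,\cdot)\big)\quad\text{if }T(u)>0,
\]
and $\mathbf j(u,\cdot)=0$ if $T(u)=0$.

Condition \eqref{sc} and Lemma \ref{lem:two}(e) show that
$\mathbf j(u,\cdot)\perp\Lpot$, and that $\E\mathbf j$ is divergence free in $U$.
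By \eqref{flux},
\[
\E\mathbf j=-\kappa(u,T)\nabla T .
\]
This field belongs to $L^2$ and is the weak limit of $Nj^N$, by Lemma
\ref{lem:two}(a). So $T$ is a weak solution, and (i) and (ii) are proved. The
statement about $K(T)$ is part of Proposition \ref{prop:unique}.

\subsection{Local equilibrium}

By \eqref{cov},
\[
(S^N_\om-S_\om^{N,\theta})(x,x+z)=\sum_yG(x,y)\,\ga_y
\big(\eps_\om(T^N_y)-\eps_\om(\theta)\big)\overline{G(x+z,y)} .
\]
By Section \ref{sec:local}, this is bounded by
$C\sum_ye^{-c|x-y|}|T^N_y-\theta|$, with constants depending on $\om$. Take
$x=\lfloor Nu\rfloor$ and $\theta=T(u)$, and integrate over $u$. For each fixed
$y-x$ the integral tends to zero, by (i) and the continuity of translations in
$L^1$. Dominated convergence gives (iii). \qed

\section{Thermal rectification: Proof of Theorem \ref{thm:rect}}\label{sec:rect}

Let $\kappa_1,\kappa_2$ be the conductivities \eqref{explicit} for the masses
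$m_1,m_2$. It is known that two Fourier conductors in series can rectify when
their conductivities depend differently on the temperature \cite{Pe}. We first
show that this is the case here.

Substituting $\om=Ts$ in \eqref{explicit} gives $\kappa_i(T)=T^3k_i(T^2)$, where
\begin{align*}
k_i(\lambda)&=\int_0^\infty h(s)s^2\,\sigma_i(\lambda s^2)\dd s,\\
\sigma_i(\lambda)&=\frac{\ga^2}{\pi}\int_{-\pi}^\pi
\frac{4a^2\sin^2k}{[(\Omega(k)-m_i\lambda)^2+\ga^2\lambda]^2}\frac{\mathrm dk}{2\pi}.
\end{align*}
Since $\Omega\ge\nu>0$, the functions $\sigma_i$ and $\sigma_i'$ are bounded and
continuous on $[0,\infty)$. Hence $k_i\in C^1[0,\infty)$. We have
$\sigma_1(0)=\sigma_2(0)>0$ and
\[
\sigma_1'(0)-\sigma_2'(0)=4(m_1-m_2)\frac{\ga^2}{\pi}\int_{-\pi}^\pi
\frac{4a^2\sin^2k}{\Omega(k)^5}\frac{\mathrm dk}{2\pi}>0 .
\]
Thus $(k_1/k_2)'(0)>0$. So $\kappa_1/\kappa_2$ is strictly increasing on some
interval $(0,\theta_0]$.

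Apply Theorem \ref{thm:main} with $U_0=(0,1)\setminus\{1/2\}$. The limiting
profile is continuous and its flux is constant. Let $K_i(T)=\int_0^T\kappa_i$.
If $T_\pm$ are the temperatures at $u=1/2$ in the two experiments, then
\begin{align*}
J_+/2&=K_1(T_h)-K_1(T_+)=K_2(T_+)-K_2(T_c),\\
J_-/2&=K_2(T_h)-K_2(T_-)=K_1(T_-)-K_1(T_c).
\end{align*}
Use $v=K_2(T)$ as the variable. Let $r(v)=\kappa_1/\kappa_2$, $v_h=K_2(T_h)$,
$v_c=K_2(T_c)$ and $s_\pm=J_\pm/2$. Then $0<s_\pm<v_h-v_c$, and
\[
s_+=\int_{v_c+s_+}^{v_h}r(v)\dd v,\qquad s_-=\int_{v_c}^{v_h-s_-}r(v)\dd v .
\]
The function $s\mapsto\int_{v_c}^{v_h-s}r-s$ is decreasing and vanishes at $s_-$.
It is negative at $s_+$, because $r$ is strictly increasing. Hence $s_+>s_-$.
\qed

\appendix

\section{Two-scale convergence}\label{app:two}

The facts below are lattice versions of results in \cite{Ng,Al,ZP}; see also
\cite{FHS}. By the multiparameter ergodic theorem and the separability of
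$C(\Xi)$, almost every $\zeta$ satisfies
\begin{equation}\label{generic}
\lim_{N\to\infty}N^{-d}\sum_x\varphi(x/N,\tau_x\zeta)=\int\E\varphi(u,\cdot)\dd u
\qquad\text{for all }\varphi\in C_c(\R^d\times\Xi).
\end{equation}
Fix such a $\zeta$. For a sequence $v^N$ bounded in $\|\cdot\|_N$ and
$v\in L^2(U\times\Xi)$, we write $v^N\tws v$ if
\[
\lim_{N\to\infty}N^{-d}\sum_xv^N_x\,\varphi(x/N,\tau_x\zeta)=\int_U\E[v\varphi]\dd u
\qquad\text{for all }\varphi\in C_c(U_0\times\Xi).
\]
Vector fields are treated componentwise.

\begin{lemma}\label{lem:two}
All sequences to which $\tws$ is applied below are assumed bounded in
$\|\cdot\|_N$.
\begin{enumerate}
\item[(a)] Every such sequence has a two-scale convergent subsequence. If
$v^N\tws v$, then $\|v\|_{L^2}\le\liminf\|v^N\|_N$ and $v^N\to\E v$ weakly in
$L^2(U)$.
\item[(b)] If $v^N\tws v$, then $v^N_{\cdot+z}\tws v(u,\tau_z\,\cdot)$.
\item[(c)] Let $v^N\tws v$, and let $b^N$ be uniformly bounded. Then
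$b^Nv^N\tws bv$ in each of the following cases: $b\in C(U_0\times\Xi)$ is bounded
and $b^N_x-b(x/N,\tau_x\zeta)\to0$ uniformly on compact subsets of $U_0$; or $b$
depends only on $u$ and $b^N\to b$ in measure on $U$.
\item[(d)] If $f^N\to f$ in $L^2(U)$ and $N\nabla f^N\tws V$, then
$V(u,\cdot)-\nabla f(u)\in\Lpot$ for almost every $u$.
\item[(e)] If the bond fields $v^N$ are divergence free in $\La_N$ and
$v^N\tws v$, then $v(u,\cdot)\perp\Lpot$ for almost every $u$, and
$\operatorname{div}\E v=0$ in $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \eqref{generic} applied to $\varphi^2$, the pairing with $\varphi$ is
asymptotically bounded by $\|v^N\|_N\|\varphi\|_{L^2}$. A diagonal argument and
the Riesz theorem give the limit and the bound on its norm. For the weak
convergence, take $\varphi$ independent of $\zeta$ and note that $C_c(U_0)$ is
dense in $L^2(U)$.

(b) Change the summation variable and use the invariance of $\mathbb P$.

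(c) In the first case $b\varphi$ is a test function. In the second, approximate
$b$ in $L^2(U)$ by functions in $C_c(U_0)$ and use the Cauchy--Schwarz
inequality.

(d) By (a) and summation by parts, $\E V=\nabla f$. Discrete gradients are curl
free, so (b) gives $D_iV_k=D_kV_i$ for almost every $u$. Let
$D^*V=\sum_iD_i^*V_i$ and $\phi_\lambda=(\lambda+D^*D)^{-1}D^*V$. The shifts
commute, so
\[
D_k\phi_\lambda=(\lambda+D^*D)^{-1}D^*D\,V_k .
\]
By ergodicity the kernel of $D^*D$ consists of the constants. The spectral
theorem shows that $D_k\phi_\lambda\to V_k-\E V_k$ in $L^2(\Xi)$ as
$\lambda\downarrow0$.

(e) Applying (b) to the discrete divergence gives $D^*v=0$, that is,
$v(u,\cdot)\perp\Lpot$. For $\varphi\in C_c^\infty(U)$ and large $N$ we have
$(v^N,\nabla\varphi(\cdot/N))=0$. Multiply by $N^{1-d}$ and pass to the limit
using (a).
\end{proof}

\section{Uniqueness for the macroscopic equation}

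\begin{proposition}\label{prop:unique}
Under Assumption \ref{ass:bd}, problem \eqref{macro} has at most one weak
solution. In case (b), $K(T)$ is harmonic and $K(T)-K(\Tb)\in H^1_0(U)$.
\end{proposition}

\begin{proof}
In case (a) we use the argument of Artola \cite{Ar}. On $[\inf\Tb,\sup\Tb]$ the
conductivity is uniformly elliptic and Lipschitz in $T$, by Theorem
\ref{thm:kappa}. Let $T_1,T_2$ be two solutions. Put $w=T_1-T_2$ and
$w_\delta=\min(w_+,\delta)\in H_0^1(U)$. Testing both equations with $w_\delta$
gives
\[
\int_U\nabla w_\delta\cdot\kappa(u,T_1)\nabla w_\delta
=\int_U\nabla w_\delta\cdot\big(\kappa(u,T_2)-\kappa(u,T_1)\big)\nabla T_2 .
\]
Hence $\|\nabla w_\delta\|_{L^2}\le C\delta\|1_{\{0<w<\delta\}}\nabla T_2\|_{L^2}$.
By the Poincar\'e inequality,
\[
|\{w\ge\delta\}|\le\delta^{-2}\|w_\delta\|_{L^2}^2
\le C\int_{\{0<w<\delta\}}|\nabla T_2|^2\longrightarrow0\qquad(\delta\downarrow0).
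\]
So $T_1\le T_2$, and by symmetry $T_1=T_2$.

In case (b), let $K_\delta(\theta)=K(\max(\theta,\delta))$. On bounded intervals
this is a Lipschitz function of $\eps_1(\theta)$. Hence
$K_\delta(T)-K_\delta(\Tb)\in H^1_0(U)$, and
$\nabla K_\delta(T)=-1_{\{T>\delta\}}J$. As $\delta\downarrow0$, these gradients
converge to $-J$ in $L^2$, and $K_\delta(\Tb)\to K(\Tb)$ in $H^1(U)$. Thus
$K(T)-K(\Tb)\in H^1_0(U)$ and $\nabla K(T)=-J$ is divergence free. So $K(T)$ is
the harmonic extension of its boundary values. This determines $T$, because $K$
is strictly increasing.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Al} G. Allaire, \emph{Homogenization and two-scale convergence},
SIAM J. Math. Anal. \textbf{23} (1992), 1482--1518.

\bibitem{Ar} M. Artola, \emph{Sur une classe de probl\`emes paraboliques
quasi-lin\'eaires}, Boll. Un. Mat. Ital. B (6) \textbf{5} (1986), 51--70.

\bibitem{AD} M. Artola and G. Duvaut, \emph{Un r\'esultat d'homog\'en\'eisation
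pour une classe de probl\`emes de diffusion non lin\'eaires stationnaires},
Ann. Fac. Sci. Toulouse Math. \textbf{4} (1982), 1--28.

\bibitem{BS} M. Bandyopadhyay and D. Segal, \emph{Quantum heat transfer in
harmonic chains with self-consistent reservoirs: exact numerical simulations},
Phys. Rev. E \textbf{84} (2011), 011151.

\bibitem{BRV} M. Bolsterli, M. Rich and W. M. Visscher, \emph{Simulation of
nonharmonic interactions in a crystal by self-consistent reservoirs},
Phys. Rev. A \textbf{1} (1970), 1086.

\bibitem{BLL} F. Bonetto, J. L. Lebowitz and J. Lukkarinen, \emph{Fourier's law
for a harmonic crystal with self-consistent stochastic reservoirs},
J. Stat. Phys. \textbf{116} (2004), 783--813.

\bibitem{BLLO} F. Bonetto, J. L. Lebowitz, J. Lukkarinen and S. Olla, \emph{Heat
conduction and entropy production in anharmonic crystals with self-consistent
stochastic reservoirs}, J. Stat. Phys. \textbf{134} (2009), 1097--1119.

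\bibitem{BLR} F. Bonetto, J. L. Lebowitz and L. Rey-Bellet, \emph{Fourier's law:
a challenge to theorists}, Mathematical Physics 2000, Imperial College Press,
2000, 128--150.

\bibitem{De} T. Delmotte, \emph{Parabolic Harnack inequality and estimates of
Markov chains on graphs}, Rev. Mat. Iberoamericana \textbf{15} (1999), 181--232.

\bibitem{DMS} S. Demko, W. F. Moss and P. W. Smith, \emph{Decay rates for
inverses of band matrices}, Math. Comp. \textbf{43} (1984), 491--499.

\bibitem{Dhar} A. Dhar, \emph{Heat transport in low-dimensional systems},
Adv. Phys. \textbf{57} (2008), 457--537.

\bibitem{DR} A. Dhar and D. Roy, \emph{Heat transport in harmonic lattices},
J. Stat. Phys. \textbf{125} (2006), 801--820.

\bibitem{FHS} F. Flegel, M. Heida and M. Slowik, \emph{Homogenization theory for
the random conductance model with degenerate ergodic weights and unbounded-range
jumps}, Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{55} (2019), 1226--1257.

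\bibitem{FKM} G. W. Ford, M. Kac and P. Mazur, \emph{Statistical mechanics of
assemblies of coupled oscillators}, J. Math. Phys. \textbf{6} (1965), 504--515.

\bibitem{FLO} G. W. Ford, J. T. Lewis and R. F. O'Connell, \emph{Quantum Langevin
equation}, Phys. Rev. A \textbf{37} (1988), 4419--4428.

\bibitem{JP} Ph. A. Jacquet and C.-A. Pillet, \emph{Temperature and voltage
probes far from equilibrium}, Phys. Rev. B \textbf{85} (2012), 125120.

\bibitem{KLO} T. Komorowski, J. L. Lebowitz and S. Olla, \emph{Heat flow in a
periodically forced, thermostatted chain}, Comm. Math. Phys. \textbf{400} (2023),
2181--2225.

\bibitem{KOS} T. Komorowski, S. Olla and M. Simon, \emph{Heat flow in a
periodically forced, unpinned thermostatted chain}, arXiv preprint, June 2024.

\bibitem{Ng} G. Nguetseng, \emph{A general convergence result for a functional
related to the theory of homogenization}, SIAM J. Math. Anal. \textbf{20} (1989),
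608--623.

\bibitem{PLA} E. Pereira, H. C. F. Lemos and R. R. \'Avila, \emph{Ingredients of
thermal rectification: the case of classical and quantum self-consistent harmonic
chains of oscillators}, Phys. Rev. E \textbf{84} (2011), 061135.

\bibitem{Pe} M. Peyrard, \emph{The design of a thermal rectifier},
Europhys. Lett. \textbf{76} (2006), 49--55.

\bibitem{Roy} D. Roy, \emph{Crossover from ballistic to diffusive thermal
transport in quantum Langevin dynamics study of a harmonic chain connected to
self-consistent reservoirs}, Phys. Rev. E \textbf{77} (2008), 062102.

\bibitem{Se} D. Segal, \emph{Absence of thermal rectification in asymmetric
harmonic chains with self-consistent reservoirs}, Phys. Rev. E \textbf{79}
(2009), 012103.

\bibitem{VR} W. M. Visscher and M. Rich, \emph{Stationary nonequilibrium
properties of a quantum-mechanical lattice with self-consistent reservoirs},
Phys. Rev. A \textbf{12} (1975), 675.

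\bibitem{ZP} V. V. Zhikov and A. L. Pyatnitskii, \emph{Homogenization of random
singular structures and random measures}, Izv. Math. \textbf{70} (2006), 19--67.

\end{thebibliography}

\end{document}
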